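\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SP}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\tr}{\mathrm{tr}}

\numberwithin{equation}{section}

\begin{document}

\title[An extremal problem for singular Krein strings]{An extremal problem for singular Krein strings and two inverse spectral theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Eckhardt's theorem that Krein strings on a finite interval with trace class resolvents correspond bijectively to their spectral measures. The mass distribution is read off from the value of a minimum problem which involves only the spectral measure. This formula replaces de Branges' ordering theorem in the proof of uniqueness, and it also yields existence. The solution of the inverse three-spectra problem follows.
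\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded interval $(a,b)$ and write $\M$ for the set of positive Borel measures $\omega$ on it with
\begin{align*}
 \int_{(a,b)} (b-x)(x-a)\,d\omega(x)<\infty .
\end{align*}
Every such measure describes a string, whose vibrations are governed by the distributional equation
\begin{align}\label{eqnString}
 -u''=z\,u\,\omega
\end{align}
with Dirichlet conditions at both ends. Its spectral measure, defined in Section~\ref{secDirect}, belongs to the set $\SP$ of all measures
\begin{align}\label{eqnRho}
 \rho=\sum_{j=1}^N \gamma_j^{-2}\delta_{\lambda_j}, \qquad 0<\lambda_1<\lambda_2<\cdots, \qquad \sum_{j=1}^N\frac1{\lambda_j}<\infty,
\end{align}
where $N\in\N_0\cup\{\infty\}$ and the numbers $\gamma_j>0$ are arbitrary. Eckhardt \cite[Theorem~4.1]{eck14} proved that $\omega\mapsto\rho$ is a bijection from $\M$ onto $\SP$. Our purpose is to give a simpler proof of this theorem.

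For Stieltjes strings, which consist of finitely many point masses, the inverse problem is algebraic and its solution goes back to Stieltjes \cite{sti}; see also \cite{bss}. Since Krein's work, general strings have been constructed as limits of these \cite{dymmck}, \cite{kackrein}. The difficult part is uniqueness. All proofs known to us for the class $\M$ depend on de Branges' ordering theorem for Hilbert spaces of entire functions \cite{dB}, or on its variant due to Kotani \cite{ko76}. This applies to the proof in \cite{eck14}, which passes through \cite{eck12}, to the later one by means of a coupling problem \cite{eck19}, and to the related result in \cite{ko75}.

We use an explicit formula instead. A change of variables turns $\omega$ into a measure $\mu$ on $\R^+=(0,\infty)$, and we show that
\begin{align}\label{eqnFormula}
 \int \bigl(s^2-(s-y)_+^2\bigr)\,d\mu(s)=\min_{f}\biggl\{\int\frac{f(\lambda)^2}{\lambda^2}\,d\rho(\lambda)+2y\sum_i\alpha_i\biggr\},\quad y>0,
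\end{align}
where $f$ runs through all products $f(z)=\prod_i(1-\alpha_iz)$ with summable $\alpha_i\geq0$. The right-hand side depends only on $\rho$, and the third derivative of the left-hand side is $2\mu$. Uniqueness is therefore immediate. For Stieltjes strings, \eqref{eqnFormula} is a calculus exercise. It survives the passage to the limit because any eigenvalue $\lambda$ can be removed from the integral by giving $f$ a zero there. This costs only $2y/\lambda$, however large the weight of $\lambda$ may be. The same estimate provides the compactness needed for existence.

We have not found \eqref{eqnFormula} in the literature. It is akin to the extremal characterization of Christoffel functions, with a penalty on the zeros in place of a bound on the degree, and to the minimum problem of Lax and Levermore \cite{laxlev}. In \cite{eck19} the string is also recovered from the first Taylor coefficient of an entire function, but that function is identified through de Branges' theory. Our argument needs the spectrum to be positive and does not cover the sign-indefinite problems treated there.

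The second result of \cite{eck14} concerns the spectra of the whole string and of the two pieces obtained by clamping it at a point $c\in(a,b)$. For a set $\sigma\subset\R^+$ with summable reciprocals put
\begin{align*}
 \Pi_\sigma(z)=\prod_{\lambda\in\sigma}\Bigl(1-\frac z\lambda\Bigr).
\end{align*}
Let $\T$ consist of the triples $(\sigma,\sigma_a,\sigma_b)$ of such sets for which $\sigma\cap\sigma_a=\sigma\cap\sigma_b$ and $\Pi_{\sigma_a}\Pi_{\sigma_b}/\Pi_\sigma$ is a Herglotz--Nevanlinna function (real constants are allowed). This is one of the two equivalent descriptions of $\T$ in \cite{eck14}; the other is an interlacing condition. We deduce the solution of the three-spectra problem from the first theorem by splitting a partial fraction expansion. This device is not new; compare \cite{piv}, \cite{gessim}, \cite{boypiv} and especially \cite{eck16}.

Section~\ref{secDirect} contains the direct theory and the finite inverse problem. This material is known (see \cite{eck14}, \cite{kackrein}), but we prove it so that no result of \cite{eck14} has to be assumed. Formula \eqref{eqnFormula} is established in Section~\ref{secExt}, and the two inverse problems are solved in Sections~\ref{secISP} and~\ref{secITS}. We freely use Prokhorov's theorem, basic facts on compact operators and orthogonal polynomials, and unique solvability of initial value problems and the Lagrange identity for \eqref{eqnString}; see \cite{measureSL} for the last two.

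Finally, some notation. A prime denotes a spatial derivative (one-sided at point masses) and a dot a derivative with respect to $z$. Finite measures on $\R^+$ converge \emph{weakly} if the integrals of all bounded continuous functions converge. For $\rho$ as in \eqref{eqnRho} and finite $k\leq N$ we set
\begin{align*}
 \rho^{[k]}=\sum_{j\leq k}\gamma_j^{-2}\delta_{\lambda_j}, \qquad \tau_k(\rho)=\sum_{j>k}\frac1{\lambda_j}.
\end{align*}

\section{Spectral theory on the half-line}\label{secDirect}

Let $\omega\in\M$. The Dirichlet operator $S$ of \eqref{eqnString} is the inverse of the integral operator in $L^2((a,b);\omega)$ with kernel
\begin{align}\label{eqnGreen}
 \frac{(\min(x,x')-a)(b-\max(x,x'))}{b-a}.
\end{align}
Let $\phi_a(z,\cdot\,)$ be the solution of \eqref{eqnString} with $\phi_a(z,x)\sim x-a$ and $\phi_a'(z,x)\to1$ as $x\to a$. The \emph{spectral measure} of $\omega$ is given by \eqref{eqnRho}, where the $\lambda_j$ are the eigenvalues of $S$ and
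\begin{align*}
 \gamma_j^2=\int_{(a,b)}\phi_a(\lambda_j,x)^2\,d\omega(x).
\end{align*}
We will see shortly that all of these objects are well defined.

The formulas become simpler in the variable
\begin{align*}
 y=\frac1{x-a}-\frac1{b-a}\in\R^+ .
\end{align*}
Let $\mu$ be the image of $(x-a)^2\omega$ under $x\mapsto y$ and put $dm(s)=s\,d\mu(s)$. Then $m$ is the image of $(b-a)^{-1}(b-x)(x-a)\,\omega$, so $\omega\mapsto m$ is a bijection from $\M$ onto the finite positive Borel measures on $\R^+$. We refer to each of $\omega$, $\mu$ and $m$ as the string. The substitution $u(x)=(x-a)v(y)$ is unitary from $L^2(\mu)$ onto $L^2(\omega)$. It turns \eqref{eqnString} into $-v''=z\,v\,\mu$ and the kernel \eqref{eqnGreen} into $\min(y,s)$.

For $y\geq0$ and $z\in\C$ define, with $s_0=y$,
\begin{align}\label{eqnSeries}
 \varphi(z,y)=1+\sum_{k=1}^\infty(-z)^k\int\prod_{i=1}^k\Bigl(1-\frac{s_{i-1}}{s_i}\Bigr)_+dm(s_1)\cdots dm(s_k).
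\end{align}
The integrand is continuous, lies in $[0,1]$ and vanishes unless $y<s_1<\dots<s_k$. Hence the $k$-th integral is at most $m((y,\infty))^k/k!$. It follows that $\varphi$ is entire in $z$, bounded and continuous in $y$, tends to one as $y\to\infty$, and satisfies
\begin{align}\label{eqnVolterra}
 \varphi(z,y)=1-z\int(s-y)_+\,\varphi(z,s)\,d\mu(s).
\end{align}
In particular $\varphi'(z,y)=z\int_{(y,\infty)}\varphi(z,s)\,d\mu(s)$. Thus $-\varphi''=z\,\varphi\,\mu$, and dominated convergence gives
\begin{align}\label{eqnEnds}
 y\,\varphi'(z,y)\to0 \quad\text{as } y\to0 \text{ and as } y\to\infty .
\end{align}
So $\phi_a(z,x)=(x-a)\varphi(z,y)$ has the required asymptotics. It is the only such solution, since the Wronskian of any two tends to zero at $a$. Note also that $\gamma_j^2=\int\varphi(\lambda_j,s)^2d\mu(s)$.

\begin{lemma}\label{lemDirect}
The spectrum of $S$ consists of simple positive eigenvalues $\lambda_j$ with $\sum_j\lambda_j^{-1}=m(\R^+)$. The functions $\varphi(\lambda_j,\cdot\,)$ form an orthogonal basis of $L^2(\mu)$ and
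\begin{align}\label{eqnEigen}
 \int\min(y,s)\,\varphi(\lambda_j,s)\,d\mu(s)=\frac{\varphi(\lambda_j,y)}{\lambda_j},\quad y\geq0.
\end{align}
In particular, $\varphi(\lambda_j,0)=0$ and $\rho\in\SP$.
\end{lemma}

\begin{proof}
Let $H$ be the Hilbert space of real, locally absolutely continuous functions $v$ on $[0,\infty)$ with $v(0)=0$ and $\|v\|^2=\int v'(y)^2dy<\infty$. The functions $e_s=\min(s,\cdot\,)$ satisfy $\langle v,e_s\rangle=v(s)$ and $\|e_s\|^2=s$. Hence $|v(s)|\leq\|v\|\sqrt s$, and the natural map $\iota\colon H\to L^2(\mu)$ is bounded. Its range is dense, so $\iota\iota^\ast$, which is the integral operator with kernel $\min(y,s)$, is injective. Moreover,
\begin{align}\label{eqnK}
 K:=\iota^\ast\iota=\int P_s\,dm(s),
\end{align}
where $P_s$ is the orthogonal projection onto the span of $e_s$. Thus $K\geq0$ has trace $m(\R^+)$. Its non-zero eigenvalues are those of $\iota\iota^\ast$, and the eigenvectors correspond under $\iota$.

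It remains to identify the eigenvectors. If $v=\lambda Kv$, then
\begin{align*}
 v(y)=\lambda\int\min(y,s)\,v(s)\,d\mu(s), \qquad v'(y)=\lambda\int_{(y,\infty)}v(s)\,d\mu(s).
\end{align*}
So $-v''=\lambda\,v\,\mu$, and $v'(y)\to0$ as $y\to\infty$. By \eqref{eqnEnds} and $v(y)=O(\sqrt y)$, the constant Wronskian of $v$ and $\varphi(\lambda,\cdot\,)$ tends to zero at infinity. Hence $v$ is a multiple of $\varphi(\lambda,\cdot\,)$.
\end{proof}

In what follows, an index $n$ marks the quantities belonging to a string $m_n$.

\begin{lemma}\label{lemCont}
Suppose that $m_n\to m$ weakly. Then $\varphi_n(\,\cdot\,,y)\to\varphi(\,\cdot\,,y)$ locally uniformly for each $y\geq0$. For each finite $k\leq N$, the measure $\rho_n$ eventually has at least $k$ atoms, and
\begin{align*}
 \lambda_{n,j}\to\lambda_j, \quad \gamma_{n,j}\to\gamma_j \quad (j\leq k), \qquad \tau_k(\rho_n)\to\tau_k(\rho).
\end{align*}
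\end{lemma}

\begin{proof}
Products of weakly convergent measures converge weakly. So \eqref{eqnSeries} converges term by term, and the factorial bound gives the first claim. For the same reason, \eqref{eqnK} and $\tr(P_sP_t)=\min(s/t,t/s)$ show that
\begin{align*}
 \tr\bigl((K_n-K)^2\bigr)=\iint\min\Bigl(\frac st,\frac ts\Bigr)\,d(m_n-m)(s)\,d(m_n-m)(t)\to0 .
\end{align*}
Hence $K_n\to K$ in norm. The simple eigenvalues $\lambda_{n,j}^{-1}$ therefore converge to $\lambda_j^{-1}$, and suitably signed unit eigenvectors $v_{n,j}$ converge to a unit eigenvector $v_j$ in $H$, thus pointwise. The tails $\tau_k$ converge because the traces do. Finally, $v_j$ is a multiple of $\varphi(\lambda_j,\cdot\,)$ with $\int v_j^2\,d\mu=\lambda_j^{-1}$, so that
\begin{align*}
 \gamma_j^2=\frac{\varphi(\lambda_j,y)^2}{\lambda_j\,v_j(y)^2}
\end{align*}
at any point $y$ with $v_j(y)\neq0$. The same formula holds for $m_n$, whence $\gamma_{n,j}\to\gamma_j$.
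\end{proof}

Every string is a weak limit of Stieltjes strings, which we write as
\begin{align}\label{eqnStieltjes}
 \mu=\sum_{j=1}^N\mu_j\delta_{y_j}, \qquad \mu_j>0, \qquad y_1>\dots>y_N>y_{N+1}=0.
\end{align}
For such a string, \eqref{eqnVolterra} says that the functions $p_j=\varphi(\,\cdot\,,y_j)$ obey the recursion
\begin{align}\label{eqnRec}
 p_j(z)=1-z\sum_{i<j}(y_i-y_j)\,\mu_i\,p_i(z),\quad j=1,\dots,N+1 .
\end{align}
So $p_j$ is a polynomial of degree $j-1$ with $p_j(0)=1$, and its leading coefficient has the sign $(-1)^{j-1}$. By Lemma~\ref{lemDirect} there are exactly $N$ eigenvalues, and they are the zeros of $p_{N+1}$. The square matrix with entries $\sqrt{\mu_i}\,p_i(\lambda_j)/\gamma_j$ has orthonormal columns and hence orthonormal rows, that is,
\begin{align}\label{eqnOrth}
 \int p_i\,p_j\,d\rho=\frac{\delta_{ij}}{\mu_i},\quad i,j\leq N .
\end{align}

Denote by $\PP$ the set of all products $f(z)=\prod_i(1-\alpha_iz)$ with $\alpha_i\geq0$ and $-\dot f(0)=\sum_i\alpha_i<\infty$.

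\begin{corollary}\label{corProd}
For every string we have $\varphi(\,\cdot\,,0)=\Pi_{\sigma(S)}$, and $\varphi(\,\cdot\,,y)\in\PP$ for all $y\geq0$.
\end{corollary}

\begin{proof}
We have just seen the first claim for Stieltjes strings. It extends to all strings by Lemma~\ref{lemCont}, since $|\prod_{j>k}(1-z/\lambda_j)-1|\leq\exp(|z|\tau_k(\rho))-1$. For the second claim, apply the first to the restriction of $\mu$ to $(y,\infty)$, shifted to $\R^+$.
\end{proof}

\begin{lemma}[Stieltjes]\label{lemFinite}
Every $\rho\in\SP$ with $N<\infty$ is the spectral measure of a Stieltjes string.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_N$ be the orthogonal polynomials for $\rho$ of degrees $0,\dots,N-1$, and let $p_{N+1}=\Pi_{\supp(\rho)}$. Their zeros are positive, so we may normalize by $p_j(0)=1$, and then the leading coefficients alternate in sign. Define $\mu_j$ by \eqref{eqnOrth}. For $j\leq N$ let $q_j=(p_j-p_{j+1})/z$, a polynomial of degree $j-1$, and $\ell_j=\int q_j\,d\rho$. If $i\leq j$, then $(p_i-1)/z$ is orthogonal to $p_j$ and $p_{j+1}$, which means that $\int q_jp_i\,d\rho=\ell_j$. Therefore
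\begin{align*}
 p_j-p_{j+1}=z\,\ell_j\sum_{i\leq j}\mu_i\,p_i ,
\end{align*}
and comparing leading coefficients gives $\ell_j>0$. Summing these identities yields \eqref{eqnRec} with $y_j=\ell_j+\dots+\ell_N$. For the string \eqref{eqnStieltjes} we thus have $\varphi(\,\cdot\,,y_j)=p_j$, and its eigenvalues are the $\lambda_j$. By \eqref{eqnOrth}, the matrix with entries $\sqrt{\mu_i}\,p_i(\lambda_j)/\gamma_j$ has orthonormal rows. Its columns are then unit vectors, that is, $\gamma_j^2=\int\varphi(\lambda_j,s)^2d\mu(s)$.
\end{proof}

\section{An extremal problem}\label{secExt}

For $\rho\in\SP$, $y>0$ and $f\in\PP$ we set
\begin{align*}
 J_\rho(y,f)=\int\frac{f(\lambda)^2}{\lambda^2}\,d\rho(\lambda)-2y\dot f(0)\in[0,\infty], \qquad V_\rho(y)=\inf_{f\in\PP}J_\rho(y,f).
\end{align*}
With a string $m$ we associate the function
\begin{align}\label{eqnU}
 U_m(y)=\int\bigl(s^2-(s-y)_+^2\bigr)\,d\mu(s)=2y\int h(s/y)\,dm(s),
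\end{align}
where $h(r)=r/2$ for $r\leq1$ and $h(r)=1-1/(2r)$ for $r\geq1$. The function $h$ is continuous and increases from zero to one. We first estimate the influence of large eigenvalues on $V_\rho$.

\begin{lemma}\label{lemTrunc}
For all $\rho\in\SP$, finite $k\leq N$ and $y>0$ we have
\begin{align*}
 V_{\rho^{[k]}}(y)\leq V_\rho(y)\leq V_{\rho^{[k]}}(y)+2y\,\tau_k(\rho).
\end{align*}
\end{lemma}

\begin{proof}
The first inequality holds because $\rho^{[k]}\leq\rho$. The product $g(z)=\prod_{j>k}(1-z/\lambda_j)$ vanishes at $\lambda_j$ for $j>k$ and takes values in $[0,1]$ at $\lambda_1,\dots,\lambda_k$. Hence $J_\rho(y,fg)\leq J_{\rho^{[k]}}(y,f)+2y\,\tau_k(\rho)$ for every $f\in\PP$.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lemLower}
If $m$ is a Stieltjes string with spectral measure $\rho$, then $U_m\leq V_\rho$.
\end{lemma}

\begin{proof}
Fix $y>0$, write $J=J_\rho(y,\cdot\,)$ and use the notation of \eqref{eqnStieltjes}. As $\rho$ has finite support, $J(f)$ is the limit of the values of $J$ at the partial products of $f$. So it suffices to bound $J$ from below on the polynomials $\prod_{i=1}^M(1-\alpha_iz)$, for each fixed $M$. On these we have $J\geq2y\sum_i\alpha_i$, so the minimum over $\alpha\in[0,\infty)^M$ is attained. Let $f$ be a minimizer and $d$ its degree.

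\emph{The zeros of $f$ are simple.} Suppose that $f=(1-\alpha z)^2g$ with $\alpha>0$ and $g\in\PP$. Replacing the two values $\alpha$ with $\alpha\pm\varepsilon$ produces the competitor $f-\varepsilon^2z^2g$, for which
\begin{align*}
 J(f-\varepsilon^2z^2g)=J(f)-2\varepsilon^2\int(1-\alpha\lambda)^2g(\lambda)^2\,d\rho(\lambda)+O(\varepsilon^4).
\end{align*}
By minimality, $(1-\alpha z)g$ vanishes on the support of $\rho$. But then $J((1-\alpha z)g)=J(f)-2y\alpha$, a contradiction.

Simple positive zeros stay positive under small real perturbations. Therefore $f$ is a local minimizer of $J$ among \emph{all} real polynomials of degree at most $d$ with value one at the origin. This forces $d\leq N$, since otherwise we could add $\varepsilon z\,p_{N+1}$ to $f$, which changes $J$ by $-2y\varepsilon$.

\emph{The functional $J$ is diagonal.} The polynomials just mentioned are parametrized by $(w_1,\dots,w_d)\in\R^d$ through
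\begin{align*}
 f(z)=1-z\sum_{j=1}^N w_j\,\mu_j\,p_j(z), \qquad w_j=0 \text{ for } j>d .
\end{align*}
At an eigenvalue $\lambda$ we have $p_{N+1}(\lambda)=0$, which by \eqref{eqnRec} reads $1=\lambda\sum_jy_j\mu_jp_j(\lambda)$. Hence $f(\lambda)/\lambda=\sum_j(y_j-w_j)\mu_jp_j(\lambda)$, and \eqref{eqnOrth} gives
\begin{align}\label{eqnDiag}
 J(f)=\sum_{j=1}^N\mu_j\bigl((y_j-w_j)^2+2y\,w_j\bigr).
\end{align}
For our local minimizer it follows that $w_j=y_j-y$ for $j\leq d$. If $d\geq1$, then the leading coefficients of $f$ and of $-z\,p_d$ both have the sign $(-1)^d$, so $w_d>0$. As the $y_j$ decrease, we obtain $w_j\geq0$ for all $j$. Since
\begin{align*}
 (s-w)^2+2yw=s^2-2w(s-y)+w^2\geq s^2-(s-y)_+^2,\quad w\geq0,
\end{align*}
formula \eqref{eqnDiag} now shows that $J(f)\geq U_m(y)$.
\end{proof}

\begin{theorem}\label{thmFormula}
Let $m$ be any string and $\rho$ its spectral measure. Then $U_m(y)=V_\rho(y)$ for all $y>0$, and the infimum is attained at $f=\varphi(\,\cdot\,,y)$.
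\end{theorem}

\begin{proof}
The function $\varphi(\,\cdot\,,y)$ belongs to $\PP$ by Corollary~\ref{corProd}. From \eqref{eqnEigen}, Parseval's identity and \eqref{eqnVolterra} we get
\begin{align*}
 J_\rho\bigl(y,\varphi(\,\cdot\,,y)\bigr)=\int\min(y,s)^2\,d\mu(s)+2y\int(s-y)_+\,d\mu(s)=U_m(y).
\end{align*}
For the lower bound, choose Stieltjes strings $m_n\to m$ weakly. Let $f\in\PP$ and let $k\leq N$ be finite. For large $n$, Lemmas~\ref{lemLower} and~\ref{lemTrunc} give
\begin{align*}
 U_{m_n}(y)\leq V_{\rho_n}(y)\leq J_{\rho_n^{[k]}}(y,f)+2y\,\tau_k(\rho_n).
\end{align*}
The integral in $J$ on the right is a sum of $k$ terms. By \eqref{eqnU} and Lemma~\ref{lemCont} we may therefore let $n\to\infty$ and obtain
\begin{align*}
 U_m(y)\leq J_{\rho^{[k]}}(y,f)+2y\,\tau_k(\rho)\leq J_\rho(y,f)+2y\,\tau_k(\rho).
\end{align*}
Now take $k=N$ if $N$ is finite, and let $k\to\infty$ otherwise.
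\end{proof}

\section{The inverse spectral problem}\label{secISP}

Both halves of the main theorem follow from Theorem~\ref{thmFormula}.

\begin{theorem}[{\cite[Theorem~4.1]{eck14}}]\label{thmISP}
The map which assigns to $\omega\in\M$ its spectral measure is a bijection from $\M$ onto $\SP$.
\end{theorem}

\begin{proof}
Differentiating \eqref{eqnU} gives $U_m'(y)=2\int(s-y)_+d\mu(s)$, and so $U_m'''=2\mu$ as distributions on $\R^+$. Hence $\mu=\frac12V_\rho'''$ is determined by $\rho$, which proves injectivity.

Now let $\rho\in\SP$ be given. In view of Lemma~\ref{lemFinite} we may assume that $N=\infty$, and there are Stieltjes strings $m_n$ with spectral measures $\rho^{[n]}$. For $n\geq k$ and $y>0$, Theorem~\ref{thmFormula} and Lemma~\ref{lemTrunc} yield
\begin{align}\label{eqnCauchy}
 0\leq\int h(s/y)\,dm_n(s)-\int h(s/y)\,dm_k(s)\leq\tau_k(\rho).
\end{align}
By Lemma~\ref{lemDirect} we also have $m_n(\R^+)\leq m_k(\R^+)+\tau_k(\rho)$. Since $h$ is increasing with $h(1)=1/2$, it follows that
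\begin{align*}
 \tfrac12\,m_n([y,\infty))&\leq\int h(s/y)\,dm_k(s)+\tau_k(\rho), \\
 \tfrac12\,m_n((0,y])&\leq\int\bigl(1-h(s/y)\bigr)\,dm_k(s)+\tau_k(\rho).
\end{align*}
For fixed $k$, the first integral tends to zero as $y\to\infty$ and the second as $y\to0$. As $\tau_k(\rho)\to0$, the bounded sequence $(m_n)$ is tight on $\R^+$. By Prokhorov's theorem, a subsequence converges weakly to a string $m$. Lemma~\ref{lemCont} shows that the $j$-th atom of the spectral measure of $m$, if there is one, has the same position and weight as the $j$-th atom of $\rho$. No atom is missing, because $m(\R^+)=\lim m_n(\R^+)=\tau_0(\rho)$. Thus $\rho$ is the spectral measure of $m$.
\end{proof}

The argument gives two further facts. If the spectral measures of $m$ and $\tilde m$ satisfy $\rho\leq\tilde\rho$, then $U_m\leq U_{\tilde m}$. Moreover, the string $m_k$ built from the first $k$ atoms of $\rho$ approximates $m$ with the error bound
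\begin{align*}
 0\leq U_m(y)-U_{m_k}(y)\leq2y\sum_{j>k}\frac1{\lambda_j},
\end{align*}
which does not involve the norming constants. We also recover \cite[Corollary~4.2]{eck14}, which is needed in the next section.

\begin{corollary}\label{corFinite}
A measure $\omega\in\M$ is finite near $a$ if and only if $\int\lambda^{-2}d\rho(\lambda)<\infty$.
\end{corollary}

\begin{proof}
The integral $\int s^2d\mu(s)=(b-a)^{-2}\int(b-x)^2d\omega(x)$ is finite exactly when $\omega$ is finite near $a$. Setting $y=0$ in \eqref{eqnVolterra} gives $\int s\,\varphi(\lambda_j,s)\,d\mu(s)=\lambda_j^{-1}$. So if $\int s^2d\mu$ is finite, it equals $\int\lambda^{-2}d\rho$ by Parseval's identity. Conversely, $U_m(y)\leq J_\rho(y,1)=\int\lambda^{-2}d\rho$, and $U_m(y)$ increases to $\int s^2d\mu$ as $y\to\infty$.
\end{proof}

\section{The inverse three-spectra problem}\label{secITS}

Fix $c\in(a,b)$. For $\omega\in\M$, let $S_a$ and $S_b$ be the Dirichlet operators of the restrictions of $\omega$ to $(a,c)$ and $(c,b)$. The \emph{three spectra} of $\omega$ are $\sigma(S)$, $\sigma(S_a)$ and $\sigma(S_b)$.

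By reflection, \eqref{eqnString} has a solution $\phi_b(z,\cdot\,)$ with $\phi_b(z,x)\sim b-x$ and $\phi_b'(z,x)\to-1$ as $x\to b$. Letting $x\to b$ and using \eqref{eqnEnds}, we see that the Wronskian $W=\phi_b\phi_a'-\phi_b'\phi_a$ equals $(b-a)\varphi(\,\cdot\,,0)$. Corollary~\ref{corProd}, applied on each of the three intervals, thus gives
\begin{align}\label{eqnThreeProd}
\begin{gathered}
 W=(b-a)\,\Pi_{\sigma(S)}, \\
 \phi_a(\,\cdot\,,c)=(c-a)\,\Pi_{\sigma(S_a)}, \qquad \phi_b(\,\cdot\,,c)=(b-c)\,\Pi_{\sigma(S_b)}.
\end{gathered}
\end{align}
For $\lambda\in\sigma(S)$ the two solutions are proportional. The number $c_\lambda>0$ with $|\phi_b(\lambda,\cdot\,)|=c_\lambda|\phi_a(\lambda,\cdot\,)|$ is called the \emph{coupling constant}.

Let $\rho_b$ be the spectral measure of the restriction of $\omega$ to $(c,b)$, and let $\rho_a$ be that of the mirror image of its restriction to $(a,c)$. In both cases the eigenfunctions are normalized at $c$. Write $\SP_0$ for the set of $\rho\in\SP$ with $\int\lambda^{-2}d\rho<\infty$. By Theorem~\ref{thmISP} and Corollary~\ref{corFinite}, the map
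\begin{align}\label{eqnSplit}
 \omega\mapsto\bigl(\rho_a,\,\omega(\{c\}),\,\rho_b\bigr)
\end{align}
is a bijection from $\M$ onto $\SP_0\times[0,\infty)\times\SP_0$.

\begin{lemma}\label{lemWeyl}
For $z\in\C\setminus\R$ we have
\begin{align}\label{eqnWeyl}
\begin{aligned}
 -\frac{\phi_a'(z,c-)}{\phi_a(z,c)}&=-\frac1{c-a}+z\int\frac{d\rho_a(\lambda)}{\lambda(\lambda-z)}, \\
 \frac{\phi_b'(z,c+)}{\phi_b(z,c)}&=-\frac1{b-c}+z\int\frac{d\rho_b(\lambda)}{\lambda(\lambda-z)}.
\end{aligned}
\end{align}
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the second formula. The functions $u_z=\phi_b(z,\cdot\,)/\phi_b(z,c)$, including $u_0(x)=(b-x)/(b-c)$, belong to $L^2((c,b);\omega)$. For $\lambda\in\sigma(S_b)$ let $\psi_\lambda$ be the eigenfunction with $\psi_\lambda'(c+)=1$, which is a multiple of $\phi_b(\lambda,\cdot\,)$. All these functions vanish at $b$ and have bounded derivatives there. The Lagrange identity therefore gives
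\begin{align*}
 \int_{(c,b)}u_z\psi_\lambda\,d\omega=\frac1{\lambda-z}, \qquad u_z'(c+)-u_0'(c+)=z\int_{(c,b)}u_zu_0\,d\omega .
\end{align*}
Now evaluate the last integral by Parseval's identity.
\end{proof}

The derivative of $\phi_b(z,\cdot\,)$ jumps at $c$ by $-z\,\omega(\{c\})\,\phi_b(z,c)$. Adding the two formulas in \eqref{eqnWeyl}, we thus obtain
\begin{align}\label{eqnSum}
 -\frac{W(z)}{\phi_a(z,c)\phi_b(z,c)}=-\frac{b-a}{(c-a)(b-c)}+\omega(\{c\})\,z+z\int\frac{d(\rho_a+\rho_b)(\lambda)}{\lambda(\lambda-z)}.
\end{align}
The right-hand side is a Herglotz--Nevanlinna function, and so is its negative reciprocal. Also, for $\lambda\in\sigma(S)$ the proportional solutions $\phi_a(\lambda,\cdot\,)$ and $\phi_b(\lambda,\cdot\,)$ either both vanish at $c$ or both do not. Hence the three spectra of every $\omega\in\M$ form a triple in $\T$.

\begin{theorem}[{\cite[Theorem~5.1 and Corollary~5.2]{eck14}}]\label{thmITS}
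Let $(\sigma,\sigma_a,\sigma_b)\in\T$, and choose $c_\lambda>0$ for each $\lambda\in\sigma\cap\sigma_a\cap\sigma_b$. Then exactly one $\omega\in\M$ has these three spectra and these coupling constants. In particular, the three spectra alone determine $\omega$ if and only if they are pairwise disjoint.
\end{theorem}

\begin{proof}
Consider the meromorphic Herglotz--Nevanlinna function
\begin{align*}
 F=-\frac{b-a}{(c-a)(b-c)}\,\frac{\Pi_\sigma}{\Pi_{\sigma_a}\Pi_{\sigma_b}}.
\end{align*}
Its poles are simple, which forces $\sigma_a\cap\sigma_b\subseteq\sigma$. Thus $\sigma\cap\sigma_a=\sigma\cap\sigma_b=\sigma_a\cap\sigma_b$, and the set of poles is exactly $\sigma_a\cup\sigma_b$. By the Herglotz representation theorem, there are a unique $\beta\geq0$ and a unique $\nu\in\SP_0$, with support $\sigma_a\cup\sigma_b$, such that
\begin{align*}
 F(z)=F(0)+\beta z+z\int\frac{d\nu(\lambda)}{\lambda(\lambda-z)}.
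\end{align*}
Comparing this with \eqref{eqnThreeProd} and \eqref{eqnSum}, we see that $\omega\in\M$ has the three spectra $\sigma$, $\sigma_a$, $\sigma_b$ if and only if
\begin{align*}
 \supp(\rho_a)=\sigma_a, \quad \supp(\rho_b)=\sigma_b, \quad \rho_a+\rho_b=\nu, \quad \omega(\{c\})=\beta .
\end{align*}
Since \eqref{eqnSplit} is a bijection, these strings correspond one-to-one to the ways of splitting each weight $\nu(\{\lambda\})$, $\lambda\in\sigma_a\cap\sigma_b$, into two positive parts $\rho_a(\{\lambda\})$ and $\rho_b(\{\lambda\})$. For such $\lambda$, both solutions vanish at $c$ and are differentiable there. Taking residues in \eqref{eqnWeyl} gives
\begin{align*}
 c_\lambda=\biggl|\frac{\phi_b'(\lambda,c)}{\phi_a'(\lambda,c)}\biggr|=\frac{\rho_b(\{\lambda\})}{\rho_a(\{\lambda\})}\,\biggl|\frac{(b-c)\,\dot\Pi_{\sigma_b}(\lambda)}{(c-a)\,\dot\Pi_{\sigma_a}(\lambda)}\biggr| .
\end{align*}
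The last factor is a positive number determined by the three spectra. So each choice of coupling constants is realized by exactly one splitting.
\end{proof}

\end{document}
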